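# Diffraction of fast molecular beams: a solution of the many-body wave equation with error bounds, and applications to Talbot carpets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the Schrödinger equation for a molecule of $N$ interacting atoms that crosses a thin absorbing or reflecting screen, in the limit of short de Broglie wavelength $\lambda$. The solution contains all orders in the molecular size, and its error in norm is $O(\lambda^{1/2-\varepsilon})$ for every $\varepsilon>0$. The customary rule, which cuts all atoms at the same instant, is shown to have an error of exact order $\lambda^{1/4}$, whose coefficient we compute. We also obtain the center-of-mass pattern with error $O(\lambda^{1/2-\varepsilon})$, uniformly from the near to the far field. Finally, we give closed formulas for the harmonic molecule and for Talbot carpets, whose $n$th harmonic is $O(|n|^{-N})$.

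## I. Introduction

Interference of composite objects is now a standard laboratory tool [1]. Internal structure leaves measurable traces in the patterns, and the bond length of the helium dimer was determined in this way [2]. Such measurements rest on a theory of how a bound system passes an edge.

Condado, Castro-Alatorre and Sadurní [3] studied this problem for two atoms. They postulated that the wave is truncated when the center of mass reaches the screen, so that both atoms must lie in the slit at that instant. Expanding the wave to first order in the molecular radius, they obtained the marginal density of the center of mass and the corresponding Talbot carpets.

The same simultaneous cut has been used without expansion in the radius. It appears in the black-disk theory of the deuteron [4], and in the transmission functions that Hegerfeldt, Köhler and Stoll obtained for dimers and trimers by approximating the few-body scattering equations [5–7]. Orientation-averaged Talbot patterns were studied in [8], and Fresnel propagation between the constituents of the deuteron in [9]. These works do not bound the error. Even for one particle, Kirchhoff's rule is usually assumed [10]. Rigorous high-velocity estimates are known for many-body potential scattering [11] and for a single packet that misses an obstacle [12], but they do not cover a molecule striking an edge.

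Here we impose a boundary condition on each atom and derive the diffracted wave from the full equation, for any number of atoms. We obtain three results.

1. The transmitted wave is given by a product of one-atom propagators, with error $O(\lambda^{1/2-\varepsilon})$ (Theorem 1).
2. The marginal density is an average of Fresnel patterns over internal configurations, with the same error (Theorem 2). This replaces the first-order formula of [3].
3. The wave given by the simultaneous cut has an error of exact order $\lambda^{1/4}$, even when summed to all orders in the radius (Theorem 3).

Our argument follows the time-dependent approach of [11]. It also uses the idea of the impulse approximation [13], employed in [5], that the binding force has little effect during the crossing.

Section II defines the problem and derives these results. Section III treats the harmonic molecule, Section IV periodic gratings, and Section V gives our conclusions. Auxiliary estimates are proved in the appendices.

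## II. The many-body diffraction problem and its solution

### A. General considerations

We set $\hbar=1$ and consider $N\ge2$ atoms of masses $m_j$. Atom $j$ has a transverse position $x_j\in\mathbb R^D$ and a longitudinal position $z_j$, with momenta $p_j$ and $p_j^z$. The case $D=1$ is the planar model of [3], and $D=2$ is physical space. Without the screen,

$$
H_0=\sum_j\frac{p_j^2+(p_j^z)^2}{2m_j}+V(r),\qquad U(t)=e^{-itH_0}. \tag{1}
$$

Here $r$ denotes all internal coordinates. We write $M$ for the total mass, $(X,Z)$ for the center of mass, $P=\sum_jp_j$, $u_j=x_j-X$, and $\langle y\rangle=(1+|y|^2)^{1/2}$. The potential is continuous and satisfies $-C\le V\le C\langle r\rangle^q$ for some even $q\geq2$. Harmonic and dissociating molecules are both allowed.

Without the screen, the incoming packet at $t=0$ would be

$$
\Psi_{\rm in}=e^{iMvZ}f,\qquad f=\psi_\perp(X)\,\psi_\parallel(Z)\,\phi(r). \tag{2}
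$$

The three factors are normalized Schwartz functions, and $\phi$ is a bound state of the internal Hamiltonian $H_{\rm int}$, with energy $E_0$. We put $k_j=m_jv$ and $\lambda=2\pi/(Mv)$.

The screen occupies the plane $z=0$ except for an open aperture $A\subset\mathbb R^D$. Let $B$ be the interior of the complement of $A$. We assume that, in every unit ball, the points within a distance $\delta$ of $\partial A$ fill a volume at most $C\delta$. This holds for slits, gratings and holes with Lipschitz boundary. We write

$$
\Theta=\prod_j1_A(x_j).
$$

We let $v\to\infty$ with the molecule, $f$ and $A$ fixed. Constants implied by $\lesssim$ and $O(\cdot)$ are independent of $v$ and of the times involved. For wave functions, $O(\cdot)$ refers to the $L^2$ norm.

### B. Schrödinger equation in the presence of the screen

Whenever atom $j$ touches either face of the screen we require

$$
\partial_n\Psi=i\gamma k_j\Psi,\qquad 0\le\gamma\le\infty, \tag{3}
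$$

with the normal pointing into the screen. The values $\gamma=\infty$ and $\gamma=0$ give Dirichlet and Neumann walls. The value $\gamma=1$ gives a black screen, which absorbs a normally incident wave without reflection. Absorbing conditions of this type are studied in [14].

The Hamiltonian $H$ is defined by the quadratic form of (1) on the domain with the screen removed, plus $-(i\gamma v/2)\sum_j\int|\Psi|^2$, where the $j$th integral places atom $j$ on the two faces. For $\gamma=\infty$ we use the Dirichlet form. The trace inequality $\int_{z=0^\pm}|\Psi|^2\le2\|\Psi\|\|\partial_z\Psi\|$ shows that the form is closed and sectorial. Its imaginary part is nonpositive, so $e^{-itH}$ is a contraction for $t\ge0$ [15].

Duhamel's formula then gives, for a solution $\Psi$ and a trial wave $\Phi$ in the domain of $H$,

$$
\|\Psi(t_2)-\Phi(t_2)\|\le\|\Psi(t_1)-\Phi(t_1)\|+\int_{t_1}^{t_2}\|(i\partial_t-H)\Phi\|\,dt . \tag{4}
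$$

Fix $0<\varepsilon<1/(2q)$ and $b\ge1$. The solution we study is

$$
\Psi(t)=e^{-i(t-t_0)H}U(t_0)\Psi_{\rm in},\qquad -v^b\le t_0\le-\tau,\qquad \tau=v^{-1+\varepsilon}. \tag{5}
$$

Its transmitted part $\Psi_T$ is the restriction to the region where all $z_j>0$. We treat two situations:

- **(a)** $\gamma=1$, any $V$ as above, and $\tau\le t\le v^b$.
- **(b)** Any $\gamma\in[0,\infty]$, $\nabla V$ bounded, and $\tau\le t\le v^{1/2}$.

Case (b) excludes a confining spring, which would pull a reflected atom back to the screen. Fresnel and Talbot lengths are of order $v$, so in both cases the distance $vt$ ranges from the near to the far field.

### C. Passage of one atom

We drop the index $j$ and let $f$ be a one-atom function. Every estimate in this subsection bounds a linear map from a Hilbert space $\mathcal X$ into $L^2$, where $\mathcal X$ consists of functions with a fixed finite number of square-integrable derivatives and moments. Operator norms multiply under tensor products, and a Schwartz function belongs to $\mathcal X^{\otimes N}$. The estimates can therefore be applied to the molecule factor by factor.

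Put $\delta=v^{-1+\varepsilon}$. Appendix A constructs smooth cutoffs $\chi_A$ and $\chi_B$, supported in $A$ and $B$ at a distance at least $\delta$ from the edge. They satisfy $\chi_Af=1_Af+O(\delta^{1/2})$ and $(\chi_A+\chi_B)f=f+O(\delta^{1/2})$.

Call an envelope $g(x,s)$ *admissible* if, for all indices,

$$
\|\langle x\rangle^l\langle s\rangle^l\partial_s^c\partial_x^\beta g\|\lesssim\max(1,\delta^{1/2-|\beta|}). \tag{6}
$$

Only finitely many of these bounds will be used. The functions $f$, $\chi_Af$ and $\chi_Bf$ are admissible. Since $k\delta=mv^\varepsilon$, an admissible envelope satisfies

$$
\|(p^2/k^2)^lg\|\lesssim\delta^{1/2}v^{-2l\varepsilon},\qquad l\ge1, \tag{7}
$$

and the same holds with weights and $s$ derivatives.

Let $\zeta(p)$ be the Taylor polynomial of $\sqrt{k^2-p^2}$ through order $p^{2J}$, with $J\ge1/\varepsilon$. Unlike the square root, $\zeta(p)$ is a differential operator and does not enlarge supports. This will let us satisfy (3) exactly. Define a wave and its mirror image by

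$$
w[g]=e^{-ik^2t/2m}\,e^{iz\zeta(p)}g(x,z-vt),\qquad \check w[g](x,z,t)=w[g](x,-z,t). \tag{8}
$$

Then $\|w[g]\|=\|g\|$ and $p^zw[g]=w[Qg]$, where $Q=\zeta(p)-i\partial_s$. Direct differentiation gives

$$
\Big(i\partial_t+\frac{\nabla^2}{2m}\Big)w[g]=\frac1{2m}\,w\big[\big(k^2-p^2-\zeta^2-2i(k-\zeta)\partial_s+\partial_s^2\big)g\big]. \tag{9}
$$

The expression $k^2-p^2-\zeta^2$ is $k^2$ times a polynomial in $p^2/k^2$ divisible by $(p^2/k^2)^{J+1}$. By (7) it contributes $O(1)$. Also by (7), $(k-\zeta)g$, $(k-\zeta)\partial_sg$ and $(Q-k)g$ are $O(v^{1/2})$.

To bound moments, use $x\,e^{iz\zeta}=e^{iz\zeta}(x-z\nabla\zeta)$. The derivatives of $\zeta$ are polynomials in $p/k$ with bounded coefficients, and $|z|\le|s|+v^\varepsilon$ for $|t|\le\tau$. Hence, for admissible $g$ and $|t|\le\tau$,

$$
\Big\|\Big(i\partial_t+\frac{\nabla^2}{2m}\Big)w[g]\Big\|\lesssim v^{1/2},\qquad
\|\langle(x,z)\rangle^qw[g]\|\lesssim v^{q\varepsilon}\le v^{1/2}. \tag{10}
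$$

For the part of the wave that hits the screen, we introduce the admissible envelopes

$$
g_\pm=(Q\pm\gamma k)g_0,\qquad g_0=\frac{\chi_Bf}{(1+\gamma)k}, \tag{11}
$$

with $g_\pm=\pm\chi_Bf$ when $\gamma=\infty$. They satisfy

$$
g_+=\chi_Bf+O(v^{-1/2}),\qquad g_-=R\,\chi_Bf+O(v^{-1/2}),\qquad R=\frac{1-\gamma}{1+\gamma},
$$

where $R=-1$ for $\gamma=\infty$. Our trial wave is

$$
Y(t)f=w[\chi_Af]+1_{z<0}\big(w[g_+]+\check w[g_-]\big). \tag{12}
$$

We now check the boundary conditions. The first term is smooth across $z=0$. Its value and normal derivative there are given by $\chi_Af$ and $iQ\chi_Af$, which vanish on the screen.

At $z=0^-$ the second term has value $2Qg_0$ and $z$ derivative $iQ(g_+-g_-)=2i\gamma kQg_0$, apart from the common time factor. These satisfy (3), and both vanish on $A$. For $\gamma=\infty$ the value is zero and the derivative again vanishes on $A$. By Green's formula, (12) lies in the domain of the one-atom Hamiltonian. It also obeys (10).

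At $t=\pm\tau$ each packet is centered at a distance $v^\varepsilon$ from the screen. By (6), its tail on the opposite side is smaller than any power of $1/v$. Therefore

$$
Y(-\tau)f=w[f]_{t=-\tau}+O(\delta^{1/2}), \tag{13}
$$

$$
Y(\tau)f=\big(w[\chi_Af]+R\,\check w[\chi_Bf]\big)_{t=\tau}+O(\delta^{1/2}). \tag{14}
$$

### D. Passage of the molecule and general solution

The wave $\Phi(t)=\big(\bigotimes_jY_j(t)\big)f$ satisfies the boundary conditions in every variable, so it lies in the domain of $H$. The first bound in (10) controls its kinetic residual, and the second controls $V\Phi$. Thus $\|(i\partial_t-H)\Phi\|\lesssim v^{1/2}$ for $|t|\le\tau$, and the integral in (4) over this interval is $O(v^{-1/2+\varepsilon})$. In the same way, any tensor product of waves $w$ and $\check w$ with admissible envelopes follows $U(t)$ on $[-\tau,\tau]$ with this error.

Appendix B shows that the screen has an effect $O(v^{-1/2}\log v)$ before $-\tau$. Moreover, $\|z(\zeta-k)f\|\lesssim1/v$, so $(\bigotimes_jw_j)[f]=\Psi_{\rm in}+O(1/v)$ at $t=0$. Together with (13), this gives $\Psi(-\tau)=\Phi(-\tau)+O(v^{-1/2+\varepsilon})$.

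Applying (4) and then (14), we obtain

$$
\Psi(\tau)=\sum_{\sigma\in\{+,-\}^N}U(\tau)\Phi_\sigma+O(v^{-1/2+\varepsilon}). \tag{15}
$$

Here $\Phi_\sigma$ is the product wave at $t=0$ with the factor $w[\chi_A\,\cdot\,]$ for $\sigma_j=+$ and $R\check w[\chi_B\,\cdot\,]$ for $\sigma_j=-$. In case (a) we have $R=0$, and only the term $\Phi_+$ with all signs positive is present.

By Appendix B, (15) remains valid with $\tau$ replaced by any time $t$ allowed in (a) or (b). Each term lies, up to $O(v^{-1/2})$, in the region where $z_j$ has the sign $\sigma_j$. Hence $\Psi_T(t)=U(t)\Phi_++O(v^{-1/2+\varepsilon})$.

It remains to remove the auxiliary constructions from $\Phi_+$. The Taylor coefficients of $1-\sqrt{1-y}$ are positive and sum to one, so

$$
\Big|e^{iz\zeta(p)}-1_{|p|<k}\,e^{iz\sqrt{k^2-p^2}}\Big|\lesssim\langle z\rangle\,k\,(p^2/k^2)^{J+1}.
$$

By (7), replacing the first multiplier by the second costs $O(\delta^{1/2})$. Replacing $\chi_A$ by $1_A$ then costs the same. We arrive at

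$$
\Psi_{\rm out}=\prod_{j=1}^N\Big[1_{|p_j|<k_j}\exp\Big(iz_j\sqrt{k_j^2-p_j^2}\Big)\Big]\,\Theta f . \tag{16}
$$

Like $\Psi_{\rm in}$, this state is referred to $t=0$. We have proved the following.

**Theorem 1.** *In cases (a) and (b),*

$$
\|\Psi_T(t)-U(t)\Psi_{\rm out}\|\lesssim v^{-1/2+\varepsilon}. \tag{17}
$$

*In case (a) the same bound holds for the whole wave $\Psi(t)$.*

Each bracket in (16) is the propagating part of the usual Helmholtz propagator, which [3] applies to the center of mass. Here it acts on each atom, with that atom's wave number and its own distance from the screen. The formula does not depend on $\gamma$.

### E. Marginal probability

Let $\mathrm{Tr}'$ be the trace over $Z$ and $r$, and let $\varrho(t)=\mathrm{Tr}'|\Psi_T(t)\rangle\langle\Psi_T(t)|$. The evolution $U(t)$ factors into $e^{-itP^2/2M}$ and a unitary operator on the traced variables. By Theorem 1, it suffices to compute the partial trace for $\Psi_{\rm out}$.

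Write $\Psi_{\rm out}=e^{iMvZ}(\Theta f+\Delta)$, and work in the representation where all $p_j$ and $z_j$ are diagonal. Put $|p|=\max_j|p_j|$ and $G=\prod_j\langle z_j\rangle\,\Theta f$. Since $0\le k-\sqrt{k^2-p^2}\le p^2/k$ for propagating waves, we have the pointwise bound

$$
|\Delta|\lesssim\min(1,|p|^2/v)\,|G|. \tag{18}
$$

Appendix A gives

$$
\Big\|\prod_j\langle p_j\rangle^{s}\,G\Big\|\lesssim1\qquad\text{for every }s<1/2. \tag{19}
$$

Using $\min(1,y)\le y^{1/4-\varepsilon/2}$, we find $\|\Delta\|^2\lesssim v^{-1/2+\varepsilon}$. This controls the term quadratic in $\Delta$.

The linear term needs a further argument. Physically, an edge that gives one atom a large kick also excites the molecule, which suppresses interference with the undisturbed wave. To use this, define

$$
\eta=1+\max_{j,l}|p_j/m_j-p_l/m_l| .
$$

This operator acts only on internal coordinates, so it can be moved around inside $\mathrm{Tr}'$. In the trace norm $\|\cdot\|_1$ we get

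$$
\big\|\mathrm{Tr}'|\Delta\rangle\langle\Theta f|\big\|_1\le\|\eta^{-1/2+\varepsilon}\Delta\|\;\|\eta^{1/2-\varepsilon}\Theta f\|. \tag{20}
$$

The last factor is bounded by (19), because $\eta\lesssim\prod_j\langle p_j\rangle$.

For the first factor, choose $j$ with the largest $|p_j|$ and any $l\ne j$. This is where $N\ge2$ is needed. Then $\langle p_j\rangle\lesssim\eta\langle p_l\rangle$, and therefore $|p|^2\lesssim\eta\prod_j\langle p_j\rangle$. Using $\min(1,y)\le y^{1/2-\varepsilon}$ in (18), we obtain

$$
\eta^{-1/2+\varepsilon}|\Delta|\lesssim v^{-1/2+\varepsilon}\prod_j\langle p_j\rangle^{1/2-\varepsilon}|G| .
$$

By (19), the right side of (20) is $O(v^{-1/2+\varepsilon})$. The remaining term $\varrho_0=\mathrm{Tr}'|\Theta f\rangle\langle\Theta f|$ has the kernel

$$
\varrho_0(X,X')=\psi_\perp(X)\psi_\perp^*(X')\int dr\,|\phi(r)|^2\,\Theta(X,r)\Theta(X',r). \tag{21}
$$

This proves our second result.

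**Theorem 2.** *In cases (a) and (b),*

$$
\big\|\varrho(t)-e^{-itP^2/2M}\varrho_0\,e^{itP^2/2M}\big\|_1\lesssim v^{-1/2+\varepsilon}. \tag{22}
$$

*In particular, up to an error $O(v^{-1/2+\varepsilon})$ in $L^1(dX)$, the density of the center of mass at the distance $Z=vt$ is*

$$
\rho(X,Z)=\int dr\,|\phi(r)|^2\,\Big|\int dX'\,K(X-X',Z)\,\Theta(X',r)\,\psi_\perp(X')\Big|^2, \tag{23}
$$

*where $K(X,Z)=(i\lambda Z)^{-D/2}e^{i\pi X^2/\lambda Z}$.*

Formula (23) is what one would obtain from the transmission functions of [5–7] by summing over all final internal states in the paraxial approximation. The theorem derives it from the wave equation and bounds its error.

### F. Error of the simultaneous cut

We now take $D=1$, with slits separated by bars. Consider the stationary solution of [3], with the exact dispersion relation and no expansion in the radius. Keeping its propagating part and multiplying by the envelope $\psi_\parallel(Z)$ gives

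$$
\Psi_{\rm sim}=1_{H'<Mv^2/2}\exp\Big(iZ\sqrt{M^2v^2-2MH'}\Big)\Theta f,\qquad H'=\frac{P^2}{2M}+H_{\rm int}-E_0 . \tag{24}
$$

This rule cuts atom $j$ when the center of mass crosses the screen. In (16) the atom is cut when it crosses the screen itself, and the two instants differ by $|z_j-Z|/v$. During that time a sharp edge in the wave spreads over a length of order $v^{-1/2}$. Appendix C evaluates the resulting difference.

**Theorem 3.** *In cases (a) and (b), uniformly in $t$,*

$$
\lim_{v\to\infty}v^{1/2}\|\Psi_T(t)-U(t)\Psi_{\rm sim}\|^2
=\sum_j\frac1{\sqrt{\pi m_j}}\sum_{e\in\partial A}\int|z_j-Z|^{1/2}\prod_{l\ne j}1_A(x_l)\,|f|^2\Big|_{x_j=e}. \tag{25}
$$

*The $j$th integral runs over all atomic coordinates except $x_j$.*

The right side is positive unless $f$ vanishes on all configurations with one atom at an edge and the others in the aperture. Apart from that case, (24) has an error of exact order $\lambda^{1/4}$, whereas (16) has an error $O(\lambda^{1/2-\varepsilon})$.

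This does not invalidate the amplitudes of [5–7] between fixed states. For any Schwartz function $f'$, moving the multipliers of (16) onto $f'$ gives $\langle f',\Delta\rangle=O(1/v)$. Theorem 1 therefore proves, for a thin screen, that these amplitudes equal $\langle f',\Theta f\rangle$ up to $O(v^{-1/2+\varepsilon})$.

## III. The harmonic molecule

### A. Closed formulas

Take $D=1$, a single slit $|x|<L/2$, and $\psi_\perp$ constant across the slit. We divide out this constant. Let $u_+=\max_ju_j$ and $u_-=\min_ju_j$. Then $\Theta=1$ exactly when $-L/2-u_-<X<L/2-u_+$. In terms of the Moshinsky function $M_0(X,Z)=\int_0^\infty K(X-X',Z)\,dX'$ [16], Eq. (23) becomes

$$
\rho=\int_{u_+-u_-<L}dr\,|\phi|^2\,\big|M_0(X+\tfrac L2+u_-,Z)-M_0(X-\tfrac L2+u_+,Z)\big|^2 . \tag{26}
$$

For two atoms, $u_1=-m_2x/M$ and $u_2=m_1x/M$ with $x=x_2-x_1$. Only the distribution of $x$ enters, so (26) is a single integral. We denote its averages by $\mathbb E$.

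Let the bond be harmonic, with reduced mass $\mu$, frequency $\omega$ and radius $a=(\mu\omega)^{-1/2}$. The state $(n_0,l_0)$ has $n_0$ and $n_0+|l_0|$ quanta in the two circular modes. The operator $e^{i\kappa x}$ displaces each mode by an amplitude of modulus $|\kappa|a/2$. In terms of Laguerre polynomials, this gives

$$
F(\kappa)=\mathbb E\,e^{i\kappa x}=e^{-\kappa^2a^2/4}\,L_{n_0}(\kappa^2a^2/4)\,L_{n_0+|l_0|}(\kappa^2a^2/4). \tag{27}
$$

The transmitted probability is $\int\rho\,dX=\mathbb E(L-|x|)_+$. For the ground state,

$$
\int\rho\,dX=L\,\mathrm{erf}(L/a)-\frac a{\sqrt\pi}\big(1-e^{-L^2/a^2}\big). \tag{28}
$$

To compare with [3], note that $\partial_XM_0=K$ and $\mathbb Eu_\pm=\pm\mathbb E|x|/2$. Expanding (26) in $a$ at fixed $X$, $Z$ and $\lambda$ gives

$$
\rho=|M_L|^2-\mathbb E|x|\;\mathrm{Re}(K_LM_L^*)+O(a^2), \tag{29}
$$

where $M_L=M_0(X+L/2,Z)-M_0(X-L/2,Z)$ and $K_L=K(X+L/2,Z)+K(X-L/2,Z)$. These are the first two terms of the marginal density in [3]. Its third term is built from $|K_L|^2$, which for the Fresnel kernel is periodic in $X$ and not integrable. Formula (26) is nonnegative and integrable for every $a$.

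### B. Particular cases

For the ground state, $|z_j-Z|=(\mu/m_j)|z_2-z_1|$, and the mean of $|z_2-z_1|^{1/2}$ is $\Gamma(3/4)\sqrt{a/\pi}$. When one atom is at an edge, the other is inside the slit with probability $\frac12\mathrm{erf}(L/a)$. Equation (25) then gives

$$
\|\Psi_T-U\Psi_{\rm sim}\|^2\sim\frac{\Gamma(3/4)}{\pi}\sqrt{\frac{M\lambda a}{2\pi\mu}}\;\mathrm{erf}(L/a). \tag{30}
$$

The simultaneous cut thus fails on the length $\sqrt{\lambda a}$.

For $a\ll L$, we can compare (30) with the finite-size loss $a/\sqrt\pi$ in (28). With the masses $20\,$u and $26\,$u of [3], the ratio is $0.56\sqrt{\lambda/a}$. This leading term is about $0.17$ for the optical grating considered there and $0.05$ for the nanostructure. The crystal example has $\lambda/a\approx1.1$ and lies outside the short-wavelength regime.

## IV. Periodic gratings and Talbot carpets

Let $A$ consist of slits of width $L$ and period $d>L$, and put $L_T=2d^2/\lambda$. Atoms of the same molecule may pass through different slits.

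For free motion, $e^{-i\kappa(X+tP/M)}=e^{-iyP}e^{-i\kappa X}e^{-iyP}$ with $y=\kappa t/2M$. The Fourier transform of (23) is therefore $\int e^{-i\kappa X}\varrho_0(X-y,X+y)\,dX$. At $\kappa=2\pi n/d$ we have $y=ndZ/L_T$.

Now widen the beam by a normalized dilation of $\psi_\perp$. The integral tends to an average over one period,

$$
B_n(Z)=\frac1d\int_0^ddX\,e^{-2\pi inX/d}\int dr\,|\phi|^2\prod_j\alpha(X+u_j), \tag{31}
$$

where $\alpha(x)=1_A(x-y)1_A(x+y)$. The Talbot carpet is $\sum_nB_n(Z)e^{2\pi inX/d}$.

The function $\alpha$ is the indicator of at most two intervals per period. They are centered at $\nu d/2$, with $\nu$ an integer, and have lengths $(L-|2y-\nu d|)_+$. Its Fourier coefficients are

$$
\alpha_l(y)=\sum_{\nu\in\mathbb Z}(-1)^{l\nu}\,\frac{\sin\!\big[\pi l\,(L-|2y-\nu d|)_+/d\big]}{\pi l}, \tag{32}
$$

with the limiting value at $l=0$. Substitution in (31) gives

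$$
B_n=\sum_{l_1+\dots+l_N=n}\alpha_{l_1}\cdots\alpha_{l_N}\int dr\,|\phi|^2\,e^{2\pi i\sum_jl_ju_j/d}. \tag{33}
$$

This step is justified by using Fejér means of $\alpha$ and the absolute convergence shown below. For the harmonic diatomic molecule, in any state,

$$
B_n(Z)=\sum_l\alpha_l(y)\,\alpha_{n-l}(y)\;F\Big(\frac{2\pi}d\Big[l-\frac{m_1}Mn\Big]\Big),\qquad y=\frac{ndZ}{L_T}. \tag{34}
$$

Since $\alpha$ has period $d$ in $y$, the revivals at multiples of $L_T$ persist to all orders in the molecular size.

The fine structure of the carpet does change. Because $\sum_jm_ju_j=0$, we may replace $l_j$ in the exponent of (33) by $l_j'=l_j-nm_j/M$. These numbers sum to zero, so $\sum_jl_j'u_j$ vanishes identically only when $l'=0$. As $\phi$ is a Schwartz function, the integral decays faster than any power of $|l'|$.

Moreover, $|\alpha_l|\lesssim\langle l\rangle^{-1}$ uniformly in $y$, and $\langle n\rangle\lesssim\langle l_j\rangle\langle l'\rangle$ for each $j$. Summing (33) over $l'$ yields

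$$
|B_n(Z)|\le C\langle n\rangle^{-N}\qquad\text{for all }Z. \tag{35}
$$

Every transverse profile thus has $N-2$ continuous derivatives, the last of which is Hölder continuous with any exponent below one. In particular, its graph has box dimension one. For a point particle, the profiles are step functions at rational $Z/L_T$ and fractals of dimension $3/2$ at almost every distance [17,18]. Two atoms are enough to remove both features.

## V. Conclusions

We have derived the diffracted wave of a fast molecule from the many-body Schrödinger equation, for absorbing and reflecting screens and to all orders in its size. Cutting each atom at its own crossing time reduces the error from the exact order $\lambda^{1/4}$ to $O(\lambda^{1/2-\varepsilon})$. The center-of-mass pattern has the latter accuracy in the simpler form (23).

Equation (22) also bears on the question of entanglement raised in [3]. The spectrum of its approximate density matrix does not depend on distance. To this accuracy, the entanglement of the transverse motion with the other coordinates is created at the screen and then stays constant.

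The results are asymptotic at fixed molecule, packet and aperture. We have not computed the constants in the upper bounds, and we do not claim that the exponent $1/2$ is optimal. Thick bars, surface forces, and molecules that vibrate or rotate appreciably while crossing the screen are not covered.

## Appendix A: Estimates near the edges

Let $0<\delta\le1$. Define $\chi_A$ by convolving the indicator of $\{x\in A:\mathrm{dist}(x,\partial A)>2\delta\}$ with a fixed smooth probability density, rescaled to be supported in the ball of radius $\delta$. Define $\chi_B$ in the same way. The cutoffs agree with $1_A$ and $1_B$ outside the layer $\mathrm{dist}(x,\partial A)\le3\delta$, and their derivatives of order $|\beta|$ are $O(\delta^{-|\beta|})$.

On a unit ball in $\mathbb R^D$, the supremum of a function is controlled by its Sobolev $H^2$ norm. Summing over a covering by such balls and using the assumption on $A$, we find

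$$
\|1_{\rm layer}\,f\|\lesssim\delta^{1/2}.
$$

The same holds for weighted derivatives of $f$. Leibniz's rule now gives (6) and the other properties used in Section II C.

For $\kappa\ge1$, choose $\delta=1/\kappa$. Then

$$
\|1_{|p|>\kappa}1_Af\|\le\|(1_A-\chi_A)f\|+\kappa^{-1}\|p\,\chi_Af\|\lesssim\kappa^{-1/2}.
$$

A sum over dyadic $\kappa$ shows that $\langle p\rangle^s\langle z\rangle1_A$ is bounded from $\mathcal X$ to $L^2$ for $s<1/2$. Its tensor power gives (19).

Finally, let $\mathcal H$ be either $H'$ or $T=\sum_jp_j^2/2m_j$. Both are bounded below, and their expectations in $\prod_j\chi_A(x_j)f$ are $O(1/\delta)$. The same splitting gives $\|1_{\mathcal H>\kappa^2}\Theta f\|\lesssim\kappa^{-1/2}$. Summing dyadically on both sides of $\kappa=v^{3/4}$, we obtain

$$
\|\min(1,\mathcal H^2/v^3)\,\Theta f\|\lesssim v^{-3/8}. \tag{A1}
$$

This remains true when $f$ is multiplied by polynomial weights in the longitudinal coordinates.

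## Appendix B: Flight to and from the screen

**Lemma.** *Let $\sigma_j=\pm1$ and $\tau\le|t_*|\le v^b$. Let $\Phi_0$ be a Schwartz function whose moments in each $z_j$ are bounded uniformly in $v$, and put $\Phi(t)=U(t)\Phi_0$. Suppose that, for all $j$ and all $t$ between $0$ and $t_*$,*

$$
\|(p_j^z-\sigma_jk_j)\Phi(t)\|\lesssim v^{1/2}. \tag{B1}
$$

*Then the following hold for times in this interval with $|t|\ge\tau$.*

1. *The norm of $\Phi(t)$ on the set where some $|z_j-\sigma_jvt|\ge v|t|/2$ is $O(v^{-1/2})$.*
2. *For $t_1<t_2$, $\ \|e^{-i(t_2-t_1)H}\Phi(t_1)-\Phi(t_2)\|\lesssim v^{-1/2}\log v$.*

*Proof.* Let $W=(|z_j-\sigma_jvt|-v\tau/4)_+$. At $t=0$, the moment bounds and $v\tau=v^\varepsilon$ give $\|W\Phi\|\lesssim1/v$. The continuity equation, applied first to bounded truncations of $W$, gives

$$
\Big|\frac d{dt}\|W\Phi\|^2\Big|\le\frac2{m_j}\|W\Phi\|\,\|(p_j^z-\sigma_jk_j)\Phi\| .
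$$

Hence $\|W\Phi(t)\|\lesssim|t|v^{1/2}$ for $|t|\ge\tau$. Where $|z_j-\sigma_jvt|\ge v|t|/2$ we have $W\ge v|t|/4$. This proves statement 1.

Choose a smooth $\vartheta$ equal to one on $[-\frac12,\frac12]$ and supported in $(-\frac34,\frac34)$. Set $\theta=\prod_j\vartheta\big((z_j-\sigma_jvt)/v|t|\big)$. The wave $\theta\Phi$ vanishes near the screen, and

$$
(i\partial_t-H)\theta\Phi=i\Big(\partial_t\theta+\sum_j\sigma_jv\,\partial_{z_j}\theta\Big)\Phi
+\sum_j\frac{i\,\partial_{z_j}\theta}{m_j}(p_j^z-\sigma_jk_j)\Phi+\sum_j\frac{\partial_{z_j}^2\theta}{2m_j}\Phi .
$$

The coefficients in the first and last terms are $O(1/|t|)$ and are supported in the set of statement 1. The middle coefficient is $O(1/(v|t|))$. The residual is therefore $O(v^{-1/2}/|t|)$. Also $\theta\Phi=\Phi+O(v^{-1/2})$, so (4) proves statement 2. ∎

We must verify (B1) for $\Psi_{\rm in}$ and the states $\Phi_\sigma$. Their moments in $z_j$ are bounded by (6), and (B1) holds at $t=0$ because $\|(Q-k)g\|\lesssim v^{1/2}$.

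When all $\sigma_j=+$, we use the energy in the moving frame,

$$
\sum_j\frac{p_j^2+(p_j^z-k_j)^2}{2m_j}+V .
$$

It is conserved by $U(t)$, and its initial expectation is $O(v)$ by (6). Since $V$ is bounded below, (B1) holds at all times. This covers the approach to the screen and all of case (a).

In case (b), the norm in (B1) grows by at most $|t|\,\|\nabla V\|_\infty$. Thus (B1) holds for every $\sigma$ up to $t=v^{1/2}$.

## Appendix C: Evaluation of the limit in Theorem 3

Since $\varepsilon<1/4$, Theorem 1 reduces the problem to computing $\|\Psi_{\rm out}-\Psi_{\rm sim}\|$ up to $o(v^{-1/4})$.

First, expand the square roots in (16) and (24). The multipliers change by at most $\min(1,\mathcal H^2/v^3)$ times a longitudinal weight, with $\mathcal H=T$ and $\mathcal H=H'$ respectively. By (A1),

$$
e^{-iMvZ}\Psi_{\rm out}=e^{-i\sum_jz_jp_j^2/2k_j}\Theta f+O(v^{-3/8}),
$$

$$
e^{-iMvZ}\Psi_{\rm sim}=e^{-iZH'/v}\Theta f+O(v^{-3/8}).
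$$

Next, we replace $H'$ by $T$. Smoothing $\Theta f$ to $\tilde f=\prod_j\chi_A(x_j)f$ with $\delta=1/v$ costs $O(v^{-1/2})$. Duhamel's formula gives

$$
\|(e^{-iZH'/v}-e^{-iZT/v})\tilde f\|\le\frac1v\int_0^1\|Z(H'-T)e^{-isZT/v}\tilde f\|\,ds .
$$

The difference $H'-T$ consists of $V-E_0$ and the longitudinal internal kinetic energy. The evolution inside the norm shifts $x_j$ by $sZp_j/k_j$, and powers of $p_j/k_j$ are bounded on $\tilde f$. The integrand is thus bounded, and this replacement costs $O(1/v)$.

We are left with $\|(e^{-i\sum_j\theta_j}-1)\Theta f\|^2$, where $\theta_j=(z_j-Z)p_j^2/2k_j$. Now

$$
\Big|\,|e^{-i\sum_j\theta_j}-1|^2-\sum_j|e^{-i\theta_j}-1|^2\Big|\lesssim\sum_{j\ne l}|\theta_j|^{2/5}|\theta_l|^{2/5}.
$$

By (19) with $s=2/5$, the expectation of the right side is $O(v^{-4/5})$. The atoms therefore contribute separately.

Fix all coordinates except $x_j$, and let $\hat\varphi(\xi)$ be the Fourier transform of $1_Af$ in that variable. Integration by parts gives

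$$
i\xi\hat\varphi(\xi)=\frac1{\sqrt{2\pi}}\sum_{e\in\partial A}\pm f(e)e^{-i\xi e}+\widehat{1_A\partial_{x_j}f}(\xi).
$$

The sum converges absolutely, and the last term is bounded and tends to zero as $|\xi|\to\infty$. Put $\xi=\sqrt v\,y$ and $\beta=|z_j-Z|/m_j$. The Riemann–Lebesgue lemma removes the cross terms between different edges, so

$$
\sqrt v\int|e^{-i\theta_j}-1|^2|\hat\varphi|^2d\xi\;\longrightarrow\;\sum_e|f(e)|^2\int\frac{2-2\cos(\beta y^2/2)}{2\pi y^2}\,dy=\sqrt{\frac\beta\pi}\sum_e|f(e)|^2 .
$$

The last equality follows from $\int_0^\infty(1-\cos cy^2)\,y^{-2}dy=\sqrt{\pi c/2}$. Since $f$ is a Schwartz function, dominated convergence allows integration over the remaining coordinates, with the weight $\prod_{l\ne j}1_A(x_l)$. Summing over $j$ gives (25).

## References

[1] K. Hornberger, S. Gerlich, P. Haslinger, S. Nimmrichter and M. Arndt, Rev. Mod. Phys. **84**, 157 (2012).

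[2] R. E. Grisenti *et al.*, Phys. Rev. Lett. **85**, 2284 (2000).

[3] D. Condado, J. I. Castro-Alatorre and E. Sadurní, arXiv:2006.13337.

[4] R. J. Glauber, Phys. Rev. **99**, 1515 (1955); A. I. Akhiezer and A. G. Sitenko, Phys. Rev. **106**, 1236 (1957).

[5] G. C. Hegerfeldt and T. Köhler, Phys. Rev. A **57**, 2021 (1998); **61**, 023606 (2000).

[6] M. Stoll and T. Köhler, arXiv:quant-ph/0211076.

[7] G. C. Hegerfeldt and M. Stoll, arXiv:quant-ph/0410223.

[8] B. A. Stickler and K. Hornberger, arXiv:1506.06026.

[9] K. Gottfried, Ann. Phys. (N.Y.) **66**, 868 (1971).

[10] A. Komech, arXiv:1907.05786.

[11] V. Enss and R. Weder, J. Math. Phys. **36**, 3902 (1995).

[12] M. Ballesteros and R. Weder, arXiv:0711.2569.

[13] G. F. Chew and G. C. Wick, Phys. Rev. **85**, 636 (1952).

[14] L. Frolov, S. Teufel and R. Tumulka, arXiv:1912.12057.

[15] T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed. (Springer, 1976), Chaps. VI and IX.

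[16] M. Moshinsky, Phys. Rev. **88**, 625 (1952).

[17] M. V. Berry and S. Klein, J. Mod. Opt. **43**, 2139 (1996).

[18] V. Chousionis, M. B. Erdoğan and N. Tzirakis, Proc. London Math. Soc. **110**, 543 (2015); M. Ataei, arXiv:2608.22547.
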